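\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\ve}{\varepsilon}
\newcommand{\MCP}{\mathbf{MCP}}
\newcommand{\SU}{\mathbf{SU}(2)}
\newcommand{\ad}{\operatorname{ad}}

\title{Uniform measure contraction properties on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide when the left-invariant Riemannian metrics of a Lie group all satisfy the measure contraction property $\MCP(0,N)$ with the same $N$. On $\SU$ we compute the best exponent of each metric up to universal factors and find that it is unbounded. This answers a question of Eldredge, Gordina and Saloff-Coste. For a connected Lie group, a common exponent exists if and only if the Lie algebra is nilpotent of step at most two. In the positive direction, we prove that every compact geodesic orbit manifold satisfies $\MCP(0,N)$ with $N$ depending only on its dimension.
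\end{abstract}

\tableofcontents

\section{Introduction}

The left-invariant metrics of a non-abelian compact Lie group admit no common Ricci lower bound at the scale of their diameter, because they can degenerate to sub-Riemannian metrics. Volume estimates which survive such degenerations have been obtained in two ways:
\begin{itemize}
\item By direct study of the balls. Eldredge, Gordina and Saloff-Coste \cite{EGS1} proved that the left-invariant metrics on $\SU$ are uniformly doubling and conjectured the same for every compact connected Lie group. Uniform doubling was recently proved for step-two Carnot groups \cite{BZ}, for nilpotent groups \cite{EGS2} and for some compact homogeneous spaces \cite{So}.
\item By comparison geometry, through the measure contraction property $\MCP(0,N)$ of Ohta \cite{Oh} and Sturm \cite{St}. It holds on the Heisenberg groups \cite{Ju}, on non-negatively curved Sasakian manifolds \cite{AL,BGKT}, and uniformly on their Riemannian approximations \cite{Ri,Lee,BGKT}.
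\end{itemize}
The second approach gives more, since $\MCP(0,N)$ amounts to a pointwise Laplacian comparison theorem and implies doubling with constant $2^N$. In their discussion of this property, the authors of \cite{EGS1} left open whether a single $N$ works for all left-invariant metrics on $\SU$. The results above give a positive answer for the Berger spheres, and each metric taken separately has a finite exponent. To our knowledge the question has remained open.

\medskip

In this paper we answer it, for $\SU$ and for every other connected Lie group. Let $\N(g)$ be the least $N$ for which $g$ satisfies $\MCP(0,N)$. If $g$ is a left-invariant metric on $\SU$ with principal lengths $a_1\le a_2\le a_3$, we prove (Theorem \ref{th:SU2}) that, up to universal factors,
\[
\N(g)\asymp 1+\frac{a_2}{a_1}\sqrt{1-\frac{a_2^2}{a_3^2}}.
\]
The answer to the question is therefore negative. The cause is the instability of the rotation of a rigid body about its middle axis, and not the size of the Ricci curvature: for fixed $a_1,a_2$ the exponent stays bounded as $a_3\to\infty$, while the least Ricci eigenvalue tends to $-\infty$.

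The upper bound rests on the idea of Baudoin, Grong, Kuwada and Thalmaier \cite{BGKT}. One writes the index form with a connection that has torsion, and one gives each horizontal test field a vertical component that absorbs the torsion. The terms which diverge in the sub-Riemannian limit then disappear. In \cite{BGKT} this is done on Sasakian manifolds, with fields copied from explicit models. When $a_1\ne a_2$ the vertical direction is not an infinitesimal isometry and those models are not available, so we build the test fields from the geodesic itself.

For general groups we prove (Theorem \ref{th:class}) that $\N$ is bounded on the left-invariant metrics exactly when the Lie algebra is nilpotent of step at most two. Apart from exponential volume growth, the obstructions come from three models:
\begin{itemize}
\item The groups $\SU$ and $\mathbf{SO}(3)$;
\item The groups $\R\ltimes\mathbb C^k$ and their quotients, which include the rigid motions of the plane;
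\item The Engel group times a Euclidean space.
\end{itemize}
In particular, for no non-abelian compact group can the conjecture of \cite{EGS1} be deduced from a uniform $\MCP(0,N)$. We make no claim about that conjecture itself.

\medskip

The paper is organized as follows. Section \ref{sec:tools} contains the index formula, which gives our upper bounds, and an estimate of the excess function, which gives our lower bounds. Section \ref{sec:SU2} proves a Laplacian comparison theorem for all three-dimensional unimodular groups and deduces the result on $\SU$. Section \ref{sec:class} proves the classification. Its negative half is related to the failure of measure contraction on the Engel Carnot group, discovered by Borza and Rizzi \cite{BoR} (see \cite{RZ} for a failure on a smooth non-homogeneous structure of step two).

Section \ref{sec:go} shows that the uniform property does hold on a large class of compact homogeneous manifolds. If every geodesic is an orbit of isometries, then $\N(g)$ is bounded in terms of the dimension alone (Theorem \ref{th:go}). This covers all compact naturally reductive spaces. Two computations are deferred to the appendices. We have not tried to optimize the constants.

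\section{Upper and lower bounds for the Laplacian of the distance}\label{sec:tools}

\subsection{Framework}

Let $(\M,g)$ be a complete connected Riemannian manifold of dimension $n$, with distance $d$ and volume measure $\mu$. Given $x_0\in\M$, write $r=d(x_0,\cdot)$. For a Borel set $A$ and $t\in(0,1]$, let $A_t$ be the set of points $\gamma(t)$, where $\gamma:[0,1]\to\M$ is the minimizing geodesic from $x_0$ to a point of $A\setminus\mathbf{Cut}(x_0)$. The manifold satisfies $\MCP(0,N)$ if $\mu(A_t)\ge t^N\mu(A)$ for all $x_0$, $A$ and $t$. We define
\[
\N(g)=\sup\Delta\left(\frac{r^2}{2}\right)(x)=1+\sup\, r(x)\Delta r(x)\in[n,\infty],
\]
the supremum being over all $x_0$ and all $x\notin\mathbf{Cut}(x_0)\cup\{x_0\}$. This number is unchanged when $g$ is multiplied by a constant.

If $\mathcal J$ is the density of $\mu$ in polar coordinates along a geodesic from $x_0$, then $\Delta r=\mathcal J'/\mathcal J$, and the contraction $A\to A_t$ has Jacobian $t\mathcal J(tr)/\mathcal J(r)$. Hence $\MCP(0,N)$ holds if and only if $N\ge\N(g)$. In that case $R^{-N}\mu(B(x_0,R))$ is non-increasing and, by Calabi's classical argument, $\Delta(r^2/2)\le N$ on $\M$ in the sense of distributions.

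We shall also move the base point. Let $x\notin\mathbf{Cut}(x_0)$, let $x_1$ be an interior point of the minimizing geodesic from $x_0$ to $x$, and put $r_1=d(x_1,\cdot)$. Then $r_1-r$ is smooth near $x$ and has a minimum at $x$, so that
\begin{equation}\label{shift}
\Delta r(x)\le\Delta r_1(x).
\end{equation}

\subsection{Index formula on a Lie group}

Let $G$ be a connected unimodular Lie group with Lie algebra $\g$ and a left-invariant metric $\langle\cdot,\cdot\rangle$. Let $\gamma:[0,1]\to G$ be a minimizing geodesic from $x_0$ to $x$, and let $u=\gamma^{-1}\gamma'$, so that $|u|=r(x)$. For a smooth $y:[0,1]\to\g$ we set
\begin{equation}\label{index}
Dy=y'+[u,y],\qquad I(y)=\int_0^1\left(|Dy|^2+\langle u,[Dy,y]\rangle\right)dt.
\end{equation}
The flat connection for which the left-invariant fields are parallel has torsion $-[\cdot,\cdot]$, and $D$ is the covariant derivative of its adjoint in the sense of \cite{BGKT}. The following classical facts are checked in Appendix 1.

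\begin{proposition}[Index formula]\label{prop:index}\
\begin{enumerate}[\rm (a)]
\item For every $w\in\g$ one has Euler's equation $\langle u',w\rangle=\langle u,[u,w]\rangle$.
\item If $y(0)=y(1)=0$, then $I(y)\ge0$.
\item Assume $x\notin\mathbf{Cut}(x_0)$. If $X_1,\dots,X_n$ is an orthonormal basis of $\g$, and if $Y_i(0)=0$ and $Y_i(1)=X_i$, then $\Delta(r^2/2)(x)\le\sum_i I(Y_i)$.
\end{enumerate}
\end{proposition}

\subsection{Calibrations and the excess function}

Our lower bounds apply the excess function of Abresch and Gromoll \cite{AG} to a geodesic which is calibrated in two different ways.

\begin{lemma}[Lower bound for the exponent]\label{lem:excess}
Let $\gamma:[0,L]\to\M$ be a unit speed curve from $p$ to $q$ with midpoint $o$. Let $U$ be an open set which, for some $L'>L$, contains every curve from $p$ to $q$ of length less than $L'$. Let $\varphi$ be locally Lipschitz and $\psi\ge0$ be smooth on $U$. Assume that
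\[
\varphi(q)-\varphi(p)=L,\qquad \psi\circ\gamma=0,\qquad |\nabla(\varphi\pm\psi)|\le1\ \text{ a.e.\ on }U.
\]
Then for every unit vector $v\in T_o\M$,
\[
\N(g)\ge1+\frac L2\,\nabla^2\psi(v,v).
\]
\end{lemma}

\begin{proof}
Along a curve in $U$, the increment of $\varphi\pm\psi$ is at most the length. Hence $\gamma$ is a minimizing geodesic, and $E=d(p,\cdot)+d(q,\cdot)-L$ is smooth near $o$. If $x$ is close to $o$, the minimizing geodesics from $p$ to $x$ and from $x$ to $q$ lie in $U$. Therefore
\[
d(p,x)\ge\varphi(x)+\psi(x)-\varphi(p),\qquad d(x,q)\ge\varphi(q)-\varphi(x)+\psi(x).
\]
Adding, we get $E\ge2\psi\ge0$ near $o$, with equalities at $o$. Thus $\nabla^2E\ge2\nabla^2\psi\ge0$ at $o$, and
\[
2\nabla^2\psi(v,v)\le\Delta E(o)\le2\,\frac{\N(g)-1}{L/2}.\qedhere
\]
\end{proof}

\subsection{An inequality for exponential sums}

We say that $f$ is an \emph{oscillating sum of order $k$} if $P(d/dt)f=0$ for a polynomial $P$ of degree $k$ whose roots lie on the imaginary axis.

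\begin{lemma}[{\cite[Theorem 2.3]{Er}}]\label{lem:nik}
If $f$ is an oscillating sum of order $k$ and $\ell>0$, then
\[
|f(\ell)|^2\le\frac{\pi^2k^2}{4\ell}\int_0^\ell|f(t)|^2dt.
\]
\end{lemma}

The reference treats $\ell=1$ and sums $\sum_{j=1}^kc_je^{i\omega_jt}$ with real $\omega_j$. Other values of $\ell$ follow by scaling. Multiple roots follow by perturbing $P$ while keeping the Cauchy data of $f$.

\section{Laplacian comparison theorems on $\SU$}\label{sec:SU2}

Let $g$ be a left-invariant metric on $\SU$ or $\mathbf{SO}(3)$. By \cite{Mi}, the Lie algebra has a $g$-orthogonal basis with
\[
[e_1,e_2]=e_3,\qquad[e_2,e_3]=e_1,\qquad[e_3,e_1]=e_2,
\]
and we may assume that the lengths $a_i=|e_i|$ satisfy $a_1\le a_2\le a_3$. We put
\[
\nu=\frac{a_2}{a_1}\sqrt{1-\frac{a_2^2}{a_3^2}}.
\]
If $a_2=a_3$ the Ricci curvature is positive. If $a_1=a_2$ the metric is a canonical variation of the Hopf fibration, which is covered by \cite{BGKT}. The next theorem treats all the metrics at once.

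\begin{theorem}[Measure contraction exponent of $\SU$]\label{th:SU2}
There is a universal constant $C$ such that every left-invariant metric $g$ on $\SU$ or $\mathbf{SO}(3)$ satisfies
\begin{equation}\label{SU2lap}
\Delta r\le C\left(\frac1r+\frac{\nu}{a_2}\right)\quad\text{outside }\mathbf{Cut}(x_0)\cup\{x_0\},
\end{equation}
and
\begin{equation}\label{SU2N}
\frac{1+\nu}{2}\le\N(g)\le C(1+\nu).
\end{equation}
In particular, a family of such metrics satisfies $\MCP(0,N)$ for a common $N$ if and only if $\nu$ is bounded on it, and the family of all of them does not.
\end{theorem}

Throughout this section $C$ denotes a universal constant, which may change from line to line.

\subsection{Laplacian comparison theorem in dimension three}

Let $G$ be a connected three-dimensional unimodular Lie group with a left-invariant metric. By \cite{Mi}, it has an orthonormal basis with
\[
[X_2,X_3]=\lambda_1X_1,\qquad[X_3,X_1]=\lambda_2X_2,\qquad[X_1,X_2]=\lambda_3X_3.
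\]
After permuting the vectors and changing signs, we may assume $|\lambda_1|\le|\lambda_2|\le\lambda_3$. We regard $X_1,X_2$ as horizontal and $X_3$ as vertical. The canonical variation replaces $X_3$ by $\sqrt\ve X_3$. It sends $\lambda_3$ to infinity as $\ve\to0$, but it does not change
\[
\kappa=\sqrt{|\lambda_2|\lambda_3}.
\]

\begin{theorem}[Uniform Laplacian comparison theorem]\label{th:3d}
Outside $\mathbf{Cut}(x_0)\cup\{x_0\}$ one has
\[
\Delta r\le C\left(\frac1r+\kappa\right).
\]
\end{theorem}

\begin{proof}
By \eqref{shift} it is enough to prove $\Delta(r^2/2)(x)\le C$ when $\kappa\, r(x)\le1/2$. After scaling the metric we may assume $r(x)=1$ and $\kappa\le1/2$. Then
\[
|u|=1,\qquad|\lambda_i|\le\kappa,\qquad|\lambda_i|\lambda_3\le\kappa^2\qquad(i=1,2).
\]
We identify the horizontal plane with $\mathbb C$ and write $v\wedge w=v_1w_2-v_2w_1$. Put $h=(u_1,u_2)$, $p=\lambda_3u_3$ and $P=\max_{[0,1]}|p|$. Euler's equation reads
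\[
u_1'=(\lambda_2-\lambda_3)u_2u_3,\qquad u_2'=(\lambda_3-\lambda_1)u_3u_1,\qquad u_3'=(\lambda_1-\lambda_2)u_1u_2,
\]
and therefore
\begin{equation}\label{euler3}
|h'|\le2P|h|,\qquad|p'|\le1.
\end{equation}

\emph{Step 1: the vertical correction.} To a smooth $w:[0,1]\to\mathbb C$ we associate
\[
y=w_1X_1+w_2X_2+\lambda_3\eta X_3,\qquad\eta(t)=-\int_0^th\wedge w\,ds.
\]
The vertical component of $Dy$ is $\lambda_3(\eta'+h\wedge w)=0$. Its horizontal component is $z=w'+b$, where
\[
b=\left(\lambda_1\lambda_3u_2\eta-\lambda_1u_3w_2,\ \lambda_2u_3w_1-\lambda_2\lambda_3u_1\eta\right).
\]
Since $|\eta|\le\|w\|_\infty$, we have $|b|\le2\kappa\|w\|_\infty$. Moreover
\[
\langle u,[Dy,y]\rangle=\lambda_3(\lambda_1u_1z_2-\lambda_2u_2z_1)\eta+p\,z\wedge w,
\]
and the first term on the right is at most $|z|\,\|w\|_\infty$. With $\|w\|_{C^1}=\|w\|_\infty+\|w'\|_\infty$, we obtain
\begin{equation}\label{I3}
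I(y)\le6\|w\|_{C^1}^2+2\kappa P\|w\|_\infty^2+\int_0^1p\,w'\wedge w\,dt.
\end{equation}
The large parameter $\lambda_3$ now appears only through $p$.

\emph{Step 2: $P$ is bounded.} Assume $P\ge2$. By \eqref{euler3}, $p$ has a constant sign $\sigma$ and $|p|\ge P-1$. Take
\[
w(t)=c\,(e^{2\pi i\sigma t}-1),\qquad c\in\mathbb C,\ |c|=1.
\]
The condition $\eta(1)=0$ is one real linear equation in $c$, so we can choose $c$ to satisfy it. Then $y(0)=y(1)=0$. We have $w'\wedge w=-2\pi\sigma(1-\cos2\pi t)$, $\|w\|_\infty=2$ and $\|w'\|_\infty=2\pi$. Proposition \ref{prop:index}(b) and \eqref{I3} give
\[
0\le6(2+2\pi)^2+4P-2\pi(P-1).
\]
As $2\pi>4$, we conclude that $P\le C$.

\emph{Step 3: horizontal directions.} Let $v$ be $X_1$ or $X_2$. If $h\equiv0$, take $w=tv$. Otherwise \eqref{euler3} shows that $h$ does not vanish and that $\max|h|\le e^{2P}\min|h|$. In that case we take
\[
w(t)=tv-\alpha\,t(1-t)\frac{ih(t)}{|h(t)|},\qquad
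\alpha=\frac{\int_0^1t\,h\wedge v\,dt}{\int_0^1t(1-t)|h|\,dt}.
\]
In both cases $\eta(1)=0$, so $y(0)=0$ and $y(1)=v$. Since $|\alpha|\le6e^{2P}$ and $|(h/|h|)'|\le2P$, we have $\|w\|_{C^1}\le C$. By \eqref{I3}, $I(y)\le C$.

\emph{Step 4: the vertical direction.} Take $y=tX_3$. The operator $\ad X_3$ has norm at most $\kappa$. Hence $|Dy|\le1+\kappa$ and $|[Dy,y]|\le\kappa(1+\kappa)$, which gives $I(y)\le3$.

Proposition \ref{prop:index}(c) completes the proof.
\end{proof}

\begin{remark}
The choice of $\eta$ in Step 1 is the device of \cite{BGKT}, where the vertical part of the test field in the horizontal Hessian comparison theorem is a primitive of the torsion, up to a term linear in $t$. Steps 2 and 3 replace the explicit Jacobi fields used there.
\end{remark}

\subsection{Proof of the upper bounds in Theorem \ref{th:SU2}}

For the basis $X_i=e_i/a_i$ we have $\lambda_i=a_i^2/(a_1a_2a_3)$, so $\kappa=1/a_1$. If $a_3\ge2a_2$, then $\nu/a_2\ge\sqrt3/(2a_1)$ and \eqref{SU2lap} follows from Theorem \ref{th:3d}.

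Assume $a_3\le2a_2$. By \cite{Mi}, the Ricci tensor is diagonal in the basis $X_i$, with entries $\frac12(\lambda_i^2-(\lambda_j-\lambda_k)^2)$, where $\{i,j,k\}=\{1,2,3\}$. As $0<\lambda_1\le\lambda_2\le\lambda_3$, each entry is at least
\[
-\frac{\lambda_3^2-\lambda_2^2}{2}=-\frac{a_2^2+a_3^2}{2a_2^2}\,\frac{\nu^2}{a_2^2}\ge-\frac52\,\frac{\nu^2}{a_2^2}.
\]
The classical Laplacian comparison theorem then gives $\Delta r\le2/r+\sqrt5\,\nu/a_2$. This proves \eqref{SU2lap}.

Using Euler angles, every group element can be written as a product $\exp(s_1e_1)\exp(s_2e_2)\exp(s_3e_1)$ with $|s_1|,|s_3|\le2\pi$ and $0\le s_2\le\pi$. Thus $r\le5\pi a_2$, and the upper bound in \eqref{SU2N} follows from \eqref{SU2lap}.

\subsection{Proof of the lower bound in Theorem \ref{th:SU2}}

Let $m=(m_1,m_2,m_3)$ be the coordinates of $\mathrm{Ad}_{x^{-1}}e_1$ in the basis $e_i$. This is a map from the group to the unit sphere, and its left-invariant derivatives are
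\[
e_1m=(0,m_3,-m_2),\qquad e_2m=(-m_3,0,m_1),\qquad e_3m=(m_2,-m_1,0).
\]
Put
\[
A=\frac{a_2}{a_1}\ge1,\qquad k=1-\frac{a_2^2}{a_3^2},\qquad\beta=\frac{k}{2(1+\nu)},
\]
so that $\nu^2=A^2k$. We consider the Lipschitz function $\varphi$ and the smooth function $\psi$ given by
\[
\varphi=a_2\arccos m_1,\qquad\psi=\frac{\beta a_2}{2}\,m_2^2.
\]
Where $\sigma=(m_2^2+m_3^2)^{1/2}$ is positive, hence almost everywhere, we have
\begin{gather*}
X_1(\varphi\pm\psi)=\pm A\beta m_2m_3,\qquad X_2(\varphi\pm\psi)=\frac{m_3}{\sigma},\\
X_3(\varphi\pm\psi)=-\frac{a_2}{a_3}\frac{m_2}{\sigma}(1\pm\beta\sigma m_1).
\end{gather*}
It follows that
\[
|\nabla(\varphi\pm\psi)|^2\le\frac{m_3^2}{\sigma^2}+\frac{m_2^2}{\sigma^2}\left(A^2\beta^2+(1-k)(1+\beta)^2\right).
\]
The last bracket is at most $1-k+2A^2\beta^2+2\beta$, and
\[
2A^2\beta^2+2\beta=k\,\frac{\nu^2+2\nu+2}{2(1+\nu)^2}\le k.
\]
Hence $|\nabla(\varphi\pm\psi)|\le1$ almost everywhere.

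Let $\gamma(s)=\exp(sX_2)$ for $0\le s\le L=\pi a_2$. Along this curve $m=(\cos(s/a_2),0,\sin(s/a_2))$, so $\varphi(\gamma(s))=s$ and $\psi(\gamma(s))=0$. At the midpoint $o$ we have $m=(0,0,1)$, and $m_2(o\exp(sX_1))=\sin(s/a_1)$. Thus $\nabla^2\psi(X_1,X_1)=\beta a_2/a_1^2$ at $o$. Lemma \ref{lem:excess}, with $U$ the whole group, yields
\[
\N(g)\ge1+\frac\pi2A^2\beta=1+\frac\pi4\,\frac{\nu^2}{1+\nu}.
\]
For $\nu\ge1$ the right side is at least $1+\frac34(\nu-1)\ge\frac{1+\nu}2$. For $\nu\le1$ we use $\N(g)\ge3$. The proof of Theorem \ref{th:SU2} is complete. \qed

\begin{remark}
The linearization of Euler's equation at the equilibrium $u=X_2$ has the real eigenvalues $\pm\frac{\nu}{a_2}(1-a_1^2/a_2^2)^{1/2}$, and the diameter is comparable to $a_2$. So $\N(g)$ is comparable to one plus the product of the diameter by the rate of instability of the middle axis.
\end{remark}

\section{Uniform measure contraction properties on connected Lie groups}\label{sec:class}

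Each Carnot group of step two satisfies $\MCP(0,N)$ for some $N$, by a compactness argument of Badreddine and Rifford \cite{BaR}. On nilpotent groups of any step, the doubling constant of the left-invariant metrics is uniformly bounded \cite{BZ,EGS2}. For the measure contraction property, uniformity stops at step two.

\begin{theorem}[Classification]\label{th:class}
Let $G$ be a connected Lie group of dimension $n$. The following are equivalent:
\begin{enumerate}[\rm 1.]
\item There exists $N<\infty$ such that every left-invariant Riemannian metric on $G$ satisfies $\MCP(0,N)$.
\item $[\g,[\g,\g]]=0$.
\end{enumerate}
When they hold, one can take $N=\frac{\pi^2}{4}n(n+1)^2$. In particular, a compact connected Lie group satisfies {\rm 1} if and only if it is a torus.
\end{theorem}

\subsection{Laplacian comparison theorem in step two}

\begin{proposition}\label{prop:step2}
If $[\g,[\g,\g]]=0$, every left-invariant metric on $G$ satisfies $\N(g)\le\frac{\pi^2}{4}n(n+1)^2$.
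\end{proposition}

\begin{proof}
The group is unimodular and $\V=[\g,\g]$ is central. Let $\Ho=\V^\perp$, and split $u=u_\Ho+u_\V$. By Euler's equation, $u_\V$ is constant and $u_\Ho'=Ju_\Ho$ for a constant skew-symmetric endomorphism $J$ of $\Ho$.

Let $\chi$ be the characteristic polynomial of $J$, and let $\mathcal E$ be the space of real solutions of $\chi(d/dt)q'=0$. Its elements are oscillating sums of order $\dim\Ho+1\le n+1$. It contains the constants and the components of $U(t)=\int_0^tu_\Ho$. Let $K\in\mathcal E$ be the function such that $\int_0^1Kq=q(1)$ for all $q\in\mathcal E$. By Lemma \ref{lem:nik},
\[
\int_0^1K^2\le\frac{\pi^2}{4}(n+1)^2.
\]
The function $f(t)=\int_0^tK$ satisfies $f(1)=1$ and
\[
\int_0^1fu_\Ho=U(1)-\int_0^1KU=0.
\]
For a unit vector $v\in\Ho$ we use the corrected field
\[
y(t)=f(t)v-\left[\int_0^tfu_\Ho,\,v\right].
\]
Then $y(0)=0$, $y(1)=v$, $Dy=Kv$ and $[Dy,y]=0$. Hence $I(y)=\int_0^1K^2$. For a unit vector $v\in\V$, the field $y=tv$ has $I(y)=1$. We conclude by Proposition \ref{prop:index}(c).
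\end{proof}

\subsection{Two models without measure contraction}

\begin{lemma}\label{lem:motion}
Assume that $\g=\R T\oplus V$, where $V\ne0$ is an abelian ideal and $A=\ad T|_V$ satisfies $A^2=-\mathrm{Id}$. Then $G$ has a left-invariant metric with $\N(g)=\infty$.
\end{lemma}

\begin{proof}
The universal cover is $\R\times V$ with the law
\[
(\theta,w)(\theta',w')=(\theta+\theta',\,w+e^{\theta A}w').
\]
Its center is $2\pi\mathbb Z\times\{0\}$, so $w$ and $\sin\theta$ are defined on $G$. Choose a basis $v_1,\dots,v_{2k}$ of $V$ with $v_{2j}=Av_{2j-1}$, and let $w_1$ be the first coordinate of $w$. The left-invariant fields satisfy $T=\partial_\theta$, $v_1w_1=\cos\theta$, $v_2w_1=-\sin\theta$, and $v_jw_1=0$ for $j\ge3$.

Declare $T,v_1,v_2/2,v_3,\dots,v_{2k}$ orthonormal. For $\varphi=w_1$ and $\psi=\frac14\sin^2\theta$,
\[
|\nabla(\varphi\pm\psi)|^2=\tfrac14\sin^2\theta\cos^2\theta+\cos^2\theta+\tfrac14\sin^2\theta\le1.
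\]
Apply Lemma \ref{lem:excess} to $\gamma(s)=\exp(sv_1)$, $0\le s\le L$, with $v=T$. It gives $\N(g)\ge1+L/4$ for every $L$.
\end{proof}

For $n\ge4$, let $g_0$ be the metric on $\R^n$ with orthonormal frame
\[
X_1=\partial_1,\quad X_2=\partial_2+x_1\partial_3+\frac{x_1^2}2\partial_4,\quad X_3=\partial_3+x_1\partial_4,\quad X_j=\partial_j\ \ (j\ge4).
\]
The non-zero brackets are $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$. So $g_0$ is a left-invariant metric on the product of the Engel group with $\R^{n-4}$.

\begin{lemma}\label{lem:engel}
$\N(g_0)=\infty$.
\end{lemma}

\begin{proof}
Let $0<\tau\le1/4$, $b=\sqrt{1+\tau^2}$ and $c=\sqrt{\tau/8}$. Put
\[
\varphi=\frac{x_2-\tau x_4}{b},\qquad\psi=\frac{c\,x_1^2}{b},\qquad U=\{|x_1|<\tau^{-1/2}\}.
\]
On $U$ we have
\[
b^2|\nabla(\varphi\pm\psi)|^2=b^2+x_1^2\left(4c^2-\tau+\tau^2+\frac{\tau^2x_1^2}{4}\right)\le b^2.
\]
The curve $\gamma(s)=\frac sb(0,1,0,-\tau,0,\dots,0)$ has unit speed, and satisfies $\varphi(\gamma(s))=s$ and $\psi(\gamma(s))=0$. Take $L=b\tau^{-3/2}$, so that $L^2=\tau^{-3}+\tau^{-1}$.

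The projection to the Euclidean $(x_1,x_2)$-plane does not increase lengths. A curve from $\gamma(0)$ to $\gamma(L)$ which leaves $U$ therefore has length at least $(\tau^{-3}+4\tau^{-1})^{1/2}>L$. Lemma \ref{lem:excess} with $v=X_1$ gives
\[
\N(g_0)\ge1+\frac{cL}{b}=1+\frac{1}{\sqrt8\,\tau},
\]
and we let $\tau\to0$.
\end{proof}

\begin{remark}
Lemma \ref{lem:engel} can also be deduced from the sub-Riemannian result of \cite{BoR}, by passing to the asymptotic cone. The function $\varphi$ is in the spirit of the proofs of minimality of the abnormal line in the Martinet structure (see \cite{LS}).
\end{remark}

\subsection{Proof of Theorem \ref{th:class}}

Proposition \ref{prop:step2} shows that 2 implies 1. Assume now that 1 holds and that 2 does not. By 1, $G$ has polynomial volume growth. By the theorem of Guivarc'h \cite{Gu} and Jenkins \cite{Je}, this is equivalent to every $\ad X$, $X\in\g$, having purely imaginary spectrum. Lemma \ref{lem:algebra} in Appendix 2 then leaves three cases.

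If $\g\simeq\mathfrak{su}(2)$, then $G$ is $\SU$ or $\mathbf{SO}(3)$, and Theorem \ref{th:SU2} contradicts 1. If $\g$ is as in Lemma \ref{lem:motion}, that lemma contradicts 1. In the remaining case $\g$ has a basis $E_1,\dots,E_n$ with
\[
[E_1,E_2]=E_3,\qquad[E_1,E_3]=E_4,
\]
and we contract $G$ to the model $g_0$.

Choose the weights $\omega_1=1$, $\omega_2=4$, $\omega_3=5$, and $\omega_j=6$ for $j\ge4$. For $\delta>0$, let $g_\delta$ be the left-invariant metric with orthonormal basis $\delta^{\omega_i}E_i$. If $c_{ij}^l$ are the structure constants of the basis $E_i$, those of the new basis are $\delta^{\omega_i+\omega_j-\omega_l}c_{ij}^l$. The two brackets displayed above are unchanged. For all other pairs $i<j$ we have $\omega_i+\omega_j\ge7$, so their structure constants tend to zero as $\delta\to0$. The limit is the Lie algebra of $g_0$.

All the weights are positive. Hence, on any fixed ball of $\R^n$, the map
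\[
\Phi_\delta(\xi)=\exp\Big(\sum_i\xi_i\delta^{\omega_i}E_i\Big)
\]
is a diffeomorphism onto its image when $\delta$ is small. In these coordinates the Maurer--Cartan form is $(1-e^{-\ad\xi})/\ad\xi$, which is an entire function of $\xi$ and of the structure constants. Thus $\Phi_\delta^*g_\delta$ converges in $C^\infty_{\rm loc}(\R^n)$ to $g_0$, written in exponential coordinates.

Let $r_\delta$ be the $g_\delta$-distance from the identity. As $g_0$ is complete, the $g_\delta$-curves of length at most $R$ issued from the identity stay, for small $\delta$, in the image under $\Phi_\delta$ of the $g_0$-ball of radius $2R$. It follows that $r_\delta\circ\Phi_\delta$ converges locally uniformly to the $g_0$-distance $r_0$ from the identity. The distributional inequalities $\Delta_{g_\delta}(r_\delta^2/2)\le N$ therefore pass to the limit. Hence $\Delta_{g_0}(r_0^2/2)\le N$ wherever $r_0$ is smooth, and $\N(g_0)\le N$ by homogeneity. This contradicts Lemma \ref{lem:engel}.

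Finally, a nilpotent Lie algebra with an invariant scalar product is abelian, which gives the statement on compact groups. \qed

\section{Laplacian comparison theorem on geodesic orbit manifolds}\label{sec:go}

A connected Riemannian manifold is a \emph{geodesic orbit manifold} if each of its geodesics is an orbit of a one-parameter group of isometries \cite{KV}. Naturally reductive spaces have this property, and they include many left-invariant metrics on every compact simple Lie group \cite{DZ}. For those metrics Lauret \cite{La} proved a uniform bound on the first eigenvalue in terms of the diameter. The compact Sasakian models of \cite{BGKT} are also of this kind. Their Jacobi equation has constant coefficients in a suitable moving frame, and we show that this feature leads to a uniform bound without solving the equation.

\begin{theorem}[Measure contraction on geodesic orbit manifolds]\label{th:go}
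Every compact geodesic orbit manifold of dimension $n\ge2$ satisfies $\MCP(0,N)$ with
\[
N=1+\frac{\pi^2}{8}\binom{2n-2}{n-1}^2.
\]
\end{theorem}

\begin{proof}
Let $\gamma(t)=h_t(x_0)$ be a unit speed geodesic, where $h_t$ is a one-parameter subgroup of the compact isometry group $K$. Let $v=\gamma'(0)$, and let $\phi_t$ be the geodesic flow on $T\M$. Isometries commute with $\phi_t$. Hence $\Psi_t=(h_{-t})_*\circ\phi_t$ is a symplectic flow which fixes $v$. Write $e^{tB}$ for its differential at $v$.

\emph{Step 1: the spectrum of $B$ is purely imaginary.} Otherwise the Hamiltonian matrix $B$ has an eigenvalue with negative real part. By the stable manifold theorem, there is $w\ne v$ such that $\Psi_tw\to v$ as $t\to\infty$. The geodesic through $w$ is an orbit of isometries, so $\Psi_tw$ stays in the compact set $K_*w$. Thus $w=k_*v$ for some $k\in K$, and
\[
\Psi_tw=(h_{-t}\,k\,h_t)_*v.
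\]
Since $K$ is compact, there are times $t_j\to\infty$ with $h_{t_j}\to\mathrm{Id}$. Then $\Psi_{t_j}w\to w$, which is a contradiction.

\emph{Step 2: the volume density is an oscillating sum.} If $Y$ is a Jacobi field along $\gamma$, then
\[
(h_{-t})_*(Y(t),Y'(t))=e^{tB}(Y(0),Y'(0)).
\]
The data of the normal Jacobi fields form an invariant subspace $v^\perp\oplus v^\perp$, of dimension $2n-2$. As $h_t$ is an isometry, the polar density $\mathcal J(t)$ along $\gamma$ is the determinant of an $(n-1)\times(n-1)$ block of the restriction of $e^{tB}$ to this subspace. So it is a matrix coefficient of the $(n-1)$-th exterior power of that restriction. By Step 1, $\mathcal J$ is an oscillating sum of order $l=\binom{2n-2}{n-1}$.

\emph{Step 3: the volume density is log-concave.} Let $0<s<t$ be smaller than the cut time of $\gamma$. Apply \eqref{shift} at $x=\gamma(t)$ with $x_1=\gamma(t-s)$, and then the isometry $h_{s-t}$. We get $\Delta r(\gamma(t))\le\Delta r(\gamma(s))$. So $\mathcal J'/\mathcal J$ is non-increasing up to the cut time.

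Now let $\ell$ be smaller than the cut time, and assume that $\alpha=\Delta r(\gamma(\ell))$ is positive. By Step 3, $0\le\mathcal J(t)\le\mathcal J(\ell)e^{-\alpha(\ell-t)}$ on $[0,\ell]$. Step 2 and Lemma \ref{lem:nik} give
\[
\mathcal J(\ell)^2\le\frac{\pi^2l^2}{4\ell}\cdot\frac{\mathcal J(\ell)^2}{2\alpha}.
\]
Hence $\ell\alpha\le\pi^2l^2/8$, which is the claim.
\end{proof}

We conclude with the sub-Riemannian limits. Let $G$ be a compact connected Lie group of dimension $n\ge2$ with a bi-invariant metric. Let $\V$ be the Lie algebra of a closed subgroup, let $\Ho=\V^\perp$, and consider the canonical variation $g_\ve=g_\Ho\oplus\frac1\ve g_\V$.

\begin{corollary}
With $N$ as in Theorem \ref{th:go}, all the metrics $g_\ve$, $\ve>0$, satisfy $\MCP(0,N)$. If $\Ho$ is bracket generating, so does the sub-Riemannian distance $d_0$ with the Haar measure.
\end{corollary}

\begin{proof}
By Euler's equation, the $g_\ve$-geodesic from the identity with initial velocity $u_\Ho+u_\V$ is
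\[
t\mapsto\exp\left(t(u_\Ho+\ve^{-1}u_\V)\right)\exp\left(t(1-\ve^{-1})u_\V\right).
\]
Left translations, and right translations by $\exp\V$, are isometries of $g_\ve$. So Theorem \ref{th:go} applies. As $\ve\downarrow0$ the distances $d_\ve$ increase to $d_0$, uniformly by Dini's theorem, and the normalized volume does not change. The property $\MCP(0,N)$ is stable under such limits \cite{Oh}.
\end{proof}

\begin{remark}
The same limit applied to Theorem \ref{th:SU2}, with $a_3\to\infty$, shows that the sub-Riemannian structure on $\SU$ with orthonormal frame $e_1/a_1$, $e_2/a_2$ satisfies $\MCP(0,Ca_2/a_1)$. It is not Sasakian unless $a_1=a_2$.
\end{remark}

\section{Appendix 1: Second variation on a Lie group}

We prove Proposition \ref{prop:index}. Consider the variation $\gamma_s(t)=\gamma(t)\exp(sy(t))$. Its left-trivialized velocity is
\[
u_s=e^{-s\ad y}u+\frac{1-e^{-s\ad y}}{\ad y}\,y'=u+s\,Dy+\frac{s^2}{2}[Dy,y]+O(s^3).
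\]
Therefore
\[
\int_0^1|u_s|^2dt=r(x)^2+2s\int_0^1\langle u,Dy\rangle\,dt+s^2I(y)+O(s^3).
\]
If $y(0)=y(1)=0$, the left side is minimal at $s=0$. The vanishing of the linear term for all such $y$ is (a), and the sign of the quadratic term is (b).

If $y(0)=0$ and $y(1)=X_i$, the left side is at least $r(x\exp(sX_i))^2$, with equality at $s=0$. Comparing second derivatives gives $X_i^2(r^2/2)(x)\le I(y)$. On a unimodular group $\Delta=\sum_iX_i^2$, and (c) follows.

\section{Appendix 2: Lie algebras with purely imaginary spectrum}

\begin{lemma}\label{lem:algebra}
Let $\g$ be a real Lie algebra such that every $\ad X$ has purely imaginary spectrum, and assume $[\g,[\g,\g]]\ne0$. Then one of the following holds:
\begin{enumerate}[\rm (a)]
\item There are $X,Y\in\g$ such that $X$, $Y$, $[X,Y]$, $[X,[X,Y]]$ are linearly independent.
\item $\g\simeq\mathfrak{su}(2)$.
\item $\g=\R T\oplus V$, where $V\ne0$ is an abelian ideal and $(\ad T)^2=-\mathrm{Id}$ on $V$.
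\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $\g$ is nilpotent. If $(\ad X)^2=0$ for all $X$, then $[X,[Y,Z]]$ is alternating in its three arguments, and the Jacobi identity gives $3[X,[Y,Z]]=0$. This is excluded. So there are $X,Y$ such that $A=\ad X$ satisfies $A^2Y\ne0$.

As $A$ is nilpotent, the non-zero vectors among $Y,AY,A^2Y,A^3Y$ are linearly independent. Suppose that $X=c_0Y+c_1AY+c_2A^2Y$. Applying $A$ gives $c_0=c_1=0$. Then $X=-c_2\ad(AY)X$ with $X\neq0$, which is impossible because $\ad(AY)$ is nilpotent. Thus (a) holds.

Assume now that $\g$ is not nilpotent. By Engel's theorem, some $A=\ad T$ is not nilpotent, and we scale $T$ so that $\pm i$ are eigenvalues of $A$. They are also eigenvalues of the map $\bar A$ induced on $\g/\R T$. If the minimal polynomial of $\bar A$ has degree at least three, there is $\bar Y$ with $\bar Y,\bar A\bar Y,\bar A^2\bar Y$ independent, and (a) holds with $X=T$.

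Otherwise this polynomial is $t^2+1$. Then $\g=\R T\oplus V$, where $V=\ker(A^2+1)$. Since $A$ is a derivation and $\pm2i$ are not eigenvalues of $A$, we have $[V,V]\subset\ker A=\R T$. Write $[v,w]=\omega(v,w)T$. If $\omega=0$, we are in case (c). In general the Jacobi identity reads
\[
\omega(v,w)Az+\omega(w,z)Av+\omega(z,v)Aw=0,\qquad v,w,z\in V.
\]
As $A$ is injective on $V$, this forces $\omega=0$ when $\dim V>2$. If $\dim V=2$ and $\omega\ne0$, choose $v$ with $[v,Av]=\pm T$. The sign $+$ gives (b). With the sign $-$, the operator $\ad v$ has the eigenvalues $\pm1$, which is excluded.
\end{proof}

\end{document}
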